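\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cM}{\mathcal{M}}
\numberwithin{equation}{section}

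\title[Real Varieties and Model Spaces of Higher Step]{On Real Algebraic Varieties and Sub-Riemannian Model Spaces of Higher Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53C30, 17B70, 14P05}
\keywords{Sub-Riemannian geometry, model spaces, nilpotentization, universality}

\begin{document}

\begin{abstract}
We show that, in every rank at least three, any cone defined by real quadratic equations parametrizes the sub-Riemannian model spaces with a suitable nilpotentization. The parametrization is exact, with no additional components or parameters. Consequently, every real projective variety is the set of non-flat model spaces with a fixed tangent cone, taken up to scaling and duality. In the Killing--Hopf theorem this set is a single point. We also parametrize the compact model spaces of rank at least three by smooth manifolds, with a numerical criterion for their existence.
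\end{abstract}

\maketitle

\section{Introduction}

A simply connected Riemannian manifold whose isometries act transitively on orthonormal frames is a sphere, a Euclidean space or a hyperbolic space. This form of the Killing--Hopf theorem says that the maximally symmetric geometries with tangent cone $\R^n$ form a line, with the sectional curvature as coordinate. Comparison geometry is built on this line, and one would like to know what replaces it when the metric is only defined on a subbundle.

Grong \cite{Gro} calls a simply connected, bracket-generating sub-Riemannian manifold $(M,H,g)$ a \emph{model space} if every linear isometry $H_x\to H_y$ is induced by a smooth isometry of $M$. Its tangent cone, or \emph{nilpotentization}, is a Carnot group that is again a model space. The classification problem is to describe, for each such Carnot group $\sN$, the set $\cM(\sN)$ of isometry classes of model spaces with nilpotentization $\sN$. Grong proved that $\cM(\sN)$ is a line in step two, and he found examples in step three where it is a plane. Berge and Grong \cite{BeGr} settled the case of step and rank three. There $\cM(\sN)$ is a plane, a line whose non-flat members have real forms of $\mathfrak g_2$ as isometry algebras, or a point. Related classifications in step two are given in \cite{AMS}.

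These results suggest that a general classification would amount to counting parameters. We show that it must instead contain every real projective variety. As explained in Section~\ref{sec:model}, structure constants make $\cM(\sN)$ a real algebraic set. It carries the scalings $M\mapsto\lambda M$, and a duality which exchanges spheres and hyperbolic spaces in the Riemannian case. Our main result is the following.

\begin{theorem}\label{th:main}
Let $n\geq3$, and let $F:\R^k\to\R^l$ be any map whose components are quadratic forms. There is a family $\sN_F(a)$, $a\in F^{-1}(0)$, of model spaces of rank $n$ such that $\sN_F:=\sN_F(0)$ is a Carnot group and the following hold.
\begin{enumerate}[\rm (a)]
\item A model space has nilpotentization $\sN_F$ if and only if it is isometric to some $\sN_F(a)$, and $a$ is then unique.
\item The bijection $F^{-1}(0)\to\cM(\sN_F)$ is an isomorphism of real algebraic sets. We have $\lambda\sN_F(a)=\sN_F(a/\lambda^2)$, and the dual of $\sN_F(a)$ is $\sN_F(-a)$.
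\item Every $\sN_F(a)$ is a nilpotent Lie group with a left-invariant sub-Riemannian structure.
\end{enumerate}
\end{theorem}

A Veronese embedding presents any projective variety as an intersection of quadrics. Calling a model space \emph{flat} if it is a Carnot group, we obtain the following.

\begin{corollary}\label{cor:main}
Let $n\geq3$, and let $Y$ be the set of real points of a projective variety over $\R$, possibly reducible. There is a Carnot model space $\sN$ of rank $n$ such that the non-flat model spaces with nilpotentization $\sN$, up to scaling and duality, form a real algebraic set isomorphic to $Y$.
\end{corollary}

By the Nash--Tognoli theorem \cite{Tog}, every closed smooth manifold occurs as such a set $Y$. The choice $F(a)=(a_ia_j)_{i<j}$ gives a tangent cone with exactly $2k+1$ model spaces up to scaling, in place of the classical three.

Compact model spaces have a more regular description once they are sorted by their isometry algebra. For a representation $W$ of $\Ort(n)$, put
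\[\chi(W)=\dim\Hom_{\Ort(n)}(\R^n,W)-\dim W^{\Ort(n)}.\]
If $\Ort(n)$ acts faithfully by automorphisms on a semisimple Lie algebra $\fg$, then differentiating the action embeds $\so(n)$ in $\fg$.

\begin{theorem}\label{th:compact}
A model space of rank $n\geq3$ is compact if and only if its isometry algebra is compact and semisimple. Let $\fg$ be such a Lie algebra, with a faithful action of $\Ort(n)$ by automorphisms.
\begin{enumerate}[\rm (a)]
\item There is a model space with isometry algebra $\fg$ and with this action of the isotropy group if and only if $\chi(\fh)<\chi(\fg)$ for every invariant subalgebra $\so(n)\subseteq\fh\subsetneq\fg$.
\item In that case, the isometry classes of these model spaces form a smooth manifold of dimension $\chi(\fg)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} is a universality theorem in the spirit of Vakil \cite{Vak} and Jelisiejew \cite{Jel}. Its closest analogue is the result of Huisgen-Zimmermann, Hille and Reineke that every projective variety is a quiver Grassmannian, see \cite{Rei,Rin}. There the ambient representation may be chosen freely, whereas here everything has to be found inside one free Lie algebra. Our source of free parameters is a variant of the Flato--Fronsdal theorem \cite{FlFr,Vas}, which decomposes bilinear expressions in a free field into conserved currents. We place these parameters behind a long sequence of irreducible layers, which rules out all other deformations.

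The paper is organized as follows. Section~\ref{sec:prelim} collects facts about $\Ort(n)$. Section~\ref{sec:model} describes model spaces by ideals and is largely a reformulation of \cite{Gro}. In Section~\ref{sec:currents} we find conserved currents in the free Lie algebra, and in Section~\ref{sec:design} we use them to encode the equation $F=0$. Theorems~\ref{th:main} and~\ref{th:compact} are proved in Sections~\ref{sec:proof} and~\ref{sec:compact}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representations of $\Ort(n)$}
Fix $n\geq3$. Let $V=\R^n$ with orthonormal basis $e_1,\dots,e_n$, and put $K=\Ort(n)$ and $\fk=\so(n)$. Representations are real and are direct sums of finite-dimensional ones; we complexify when discussing weights or sheaves. Maps of representations are $K$-equivariant, and \emph{all ideals and submodules are $K$-invariant}. We use the following classical facts \cite{Wey,GoWa}.

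\begin{enumerate}[(R1)]
\item The \emph{trace part} of $V^{\otimes d}$ is spanned by the tensors with $\sum_a e_a\otimes e_a$ inserted in two slots. For a partition $\lambda$, let $[\lambda]$ be the Schur module $S_\lambda V$ modulo its trace part. It is nonzero exactly when the first two columns of $\lambda$ have at most $n$ boxes in total. The nonzero $[\lambda]$ are the irreducible representations of $K$. They are absolutely irreducible, and we call them \emph{types}. The trace part of $V^{\otimes d}$ is the sum of its types with $|\lambda|<d$.
\item The product $V\otimes[\lambda]$ is the multiplicity-free sum of the types obtained from $\lambda$ by adding or removing a box.
\item The $\Ort(n-1)$-type $[\lambda]_{n-1}$ occurs in $[\mu]$ at most once, and it occurs if and only if $\mu_1\geq\lambda_1\geq\mu_2\geq\lambda_2\geq\cdots$.
\end{enumerate}

Write $V_\C=\C e\oplus V'\oplus\C f$, where $e,f$ are null and orthogonal to $V'$. Let $h\in\fk_\C$ act on these summands by $1,0,-1$. A \emph{weight} is an eigenvalue of $h$, and the \emph{height} of a representation is the supremum of its weights. Except for the determinant, $[\lambda]$ has height $\lambda_1$.

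We write $[j,\tau]$ for the type with first row $j$ and remaining rows $\tau$. For fixed $\tau$ and large $j$, its top weight space is $[\tau]_{n-2}$, and by Weyl's formula its dimension is a polynomial in $j$ of degree $n-2$. Its weight spaces have dimension $O(j^{n-3})$, because $[j,\tau]\subseteq[j]\otimes V^{\otimes|\tau|}$ and each weight space of $[j]$ is a symmetric power of $V'$ of degree at most $j$.

\subsection{Equivariant Modules}
Let $S=\bigoplus_i S^i$ be the symmetric algebra of $V$, and put $q=\sum_a e_a^2$. A \emph{module} is an $S$-module $U$ with a compatible action of $K$. Its multiplicity spaces $U_\mu=\Hom_K([\mu],U)$ are $\R[q]$-modules. Whenever $\mu$ and $\mu'$ differ by one box, fix an inclusion $[\mu']\to V\otimes[\mu]$. It induces an $\R[q]$-linear map $U_\mu\to U_{\mu'}$, called \emph{raising} if the box is added and \emph{lowering} if it is removed. A subrepresentation is a submodule if and only if it is stable under these maps.

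\begin{lemma}\label{lem:modules}
\begin{enumerate}[\rm (a)]
\item In $S\otimes[\lambda]$, the sum of all types $[\mu]\subseteq S^i\otimes[\lambda]$ with $|\mu|<|\lambda|+i$ is the submodule generated by $q\otimes[\lambda]$ and by the types in $V\otimes[\lambda]$ with $|\lambda|-1$ boxes. The quotient is multiplicity-free, and its types satisfy the inequalities in {\rm (R3)}.
\item Let $U$ be generated by a copy $W$ of $[j,\tau]$, with $j\geq2$. If $S^iW$ does not contain $[j+i,\tau]$, then $U$ has height less than $j+i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply (R1) to the surjection $V^{\otimes i}\otimes V^{\otimes|\lambda|}\to S^i\otimes[\lambda]$. Insertions into the second factor map to zero, insertions into the first give multiples of $q$, and mixed insertions give the other generators. The last claim follows from Pieri's rule.

In (b), the hypothesis says that $e^iz=0$ for all $z\in W$ of weight $j$. We claim that $e^{i+b}z=0$ when $z\in W$ has weight $j-b$. If this holds for $b$, and if $A\in\fk_\C$ has weight $-1$, then
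\[e^{i+b+1}Az=A(e^{i+b+1}z)-(i+b+1)(Ae)e^{i+b}z=0 .\]
Such vectors $Az$ span the next weight space of $W$, which proves the claim. Since $V'$ and $f$ have non-positive weights, (b) follows.
\end{proof}

\section{Sub-Riemannian model spaces}\label{sec:model}

\subsection{Isometry Algebras and Ideals}
Let $L=\bigoplus_{d\geq1}L_d$ be the free Lie algebra on $V$, and let $\fG=\fk\ltimes L$, with $\fk$ in degree zero. For a subspace $I$ of a graded space, $\gr I$ denotes the span of the highest-degree components of its elements. Let $\delta_\lambda$ be multiplication by $\lambda^d$ in degree $d$.

\begin{proposition}\label{prop:ideals}
Isometry classes of model spaces $M$ of rank $n$ are in bijection with ideals $I\subseteq\fG$ of finite codimension such that $I\cap(\fk\oplus V)=0$. The isometry algebra of $M$ is $\fG/I$. The nilpotentization of $M$ corresponds to $\gr I$, and $\lambda M$ corresponds to $\delta_\lambda I$.
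\end{proposition}

\begin{proof}
By \cite{CaLD}, isometries of equiregular sub-Riemannian manifolds are smooth and are determined by their value and horizontal differential at one point, and the isometry group $G$ is a Lie group. An orthonormal frame of $H_x$ therefore identifies the isotropy group at $x$ with $K$. Since $V\not\simeq\fk$, there is a unique invariant subspace $\fp\simeq V$ of the Lie algebra $\fg$ of $G$ that projects onto $H_x$. This gives a homomorphism $\fG\to\fg$. Its kernel $I$ does not depend on the frame, because $G$ is transitive on frames.

The pullback of $H$ to $G$ is the left-invariant distribution $\fk\oplus\fp$, and its derived flag consists of the images of the spaces $\fG_{\leq d}$. Hence $\fG\to\fg$ is onto, and the nilpotentization has Lie algebra $L/\gr I$. Being simply connected and homogeneous, $M$ is determined by $\fg$, $\fk$ and the Euclidean space $\fp$, and so by $I$. Rescaling the frame gives the statement about $\lambda M$.

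Conversely, given $I$, let $\tilde G$ be the simply connected group of $\fG/I$, and let $\tilde K$ be the compact connected subgroup with Lie algebra $\fk$. Then $V$ defines an invariant bracket-generating structure on the simply connected manifold $\tilde G/\tilde K$. The automorphisms of $\tilde G$ given by $K$ make it a model space. The algebra $\fG/I$ acts effectively, since $\fk$ acts faithfully on $V$, and it is the full isometry algebra by dimension.
\end{proof}

\subsection{Model Spaces with a Given Nilpotentization}\label{sec:moduli}
Let $\sN$ correspond to the graded ideal $I_0$, and choose a graded invariant complement $\mathfrak c$ of $I_0$ in $\fG$. Every ideal $I$ with $\gr I=I_0$ is complementary to $\mathfrak c$, and thus defines a Lie bracket on $\mathfrak c$. The projection $\fG\to\mathfrak c$ along $I$ is the homomorphism extending the identity of $\fk\oplus V$, so in each degree it depends polynomially on this bracket.

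The brackets that arise are cut out by polynomial conditions. Namely, the bracket is an invariant Lie bracket extending the action of $\fk$, it agrees with that of $\fG/I_0$ up to terms of lower degree, and the induced homomorphism $\fG\to\mathfrak c$ is the identity on $\mathfrak c$. This makes $\cM(\sN)$ a real algebraic set, independent of $\mathfrak c$ up to polynomial isomorphism.

Since $-1\in K$, each ideal is the sum of its even and odd parts. Hence $\delta_{\sqrt{-1}}$ takes its complexification to the complexification of another ideal, which defines the \emph{dual} model space. If $\fg=\fg^+\oplus\fg^-$ is the eigenspace decomposition under $-1\in K$, the dual has isometry algebra $\fg^+\oplus\sqrt{-1}\,\fg^-$.

\section{Conserved Currents and Equivariant Maps}\label{sec:currents}

\subsection{The Modules $P_s$}
Put
\[\nu=\begin{cases}0,&n=3,4,\\ 2,&n\geq5,\end{cases}\qquad\qquad \gamma_s=s(s+n-3)-\nu(\nu+n-3).\]
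For $s\geq\nu$, let $P_s$ be the quotient of $S\otimes[s,\nu]$ by the submodule generated by the types in $V\otimes[s,\nu]$ with $s+\nu-1$ boxes. We place its generator in degree $s+2$. It is the module of derivatives of a traceless and divergence-free tensor field.

A module on which $q=1$ is an equivariant sheaf on the complex unit sphere. Taking the fiber at a point is therefore an equivalence between such modules and representations of $\Ort(n-1)$. Let $\Gamma_s$ be the module with fiber $[s,\nu]_{n-1}$. It consists of the $K$-finite sections of a homogeneous bundle over the unit sphere in $V$. The modules $\Gamma_s$ are simple and pairwise non-isomorphic. By (R3), $\Gamma_s$ is the multiplicity-free sum of the types with
\begin{equation}\label{eq:types}
\mu_1\geq s\geq\mu_2\geq\nu\geq\mu_3,\qquad\mu_4=0 .
\end{equation}

\begin{lemma}\label{lem:free}
The types of $P_s$ are those in \eqref{eq:types}. For each of them, $(P_s)_\mu$ is a free $\R[q]$-module with one generator, of degree $|\mu|+2-\nu$. Moreover, $P_s/(q-1)P_s\simeq\Gamma_s$.
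\end{lemma}

\begin{proof}
By \eqref{eq:types} and simplicity, the inclusion $[s,\nu]\to\Gamma_s$ extends to a surjection $P_s\to\Gamma_s$. By Lemma~\ref{lem:modules}(a), $(P_s)_\mu$ vanishes unless \eqref{eq:types} holds, and is then generated by one element of the stated degree. A cyclic graded $\R[q]$-module that survives at $q=1$ is free.
\end{proof}

From now on, $N_0$ is a large odd integer. A type $\mu$ of $P_{N_0}$ occurs in $P_s$, $s\geq N_0$, exactly when $s\leq\mu_1$. The next lemma is a weak form of the Gelfand--Tsetlin formulas for the Euclidean group, compare \cite{Cha}. We include a proof.

\begin{lemma}\label{lem:edges}
For the types $\mu$ of $P_{N_0}$ and for $N_0\leq s\leq\mu_1$, one can choose homogeneous generators $m_s$ of $(P_s)_\mu$ such that the maps between these types are as follows.
\begin{enumerate}[\rm (a)]
\item Each raising map is $m_s\mapsto\alpha m_s$, with $\alpha$ independent of $s$. We have $\alpha\neq0$ for $[j,\nu]\to[j+1,\nu]$ and for $[j,\nu]\to[j,\nu+1]$.
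\item Each lowering map is $m_s\mapsto\theta(s)qm_s$. If its target has the form $[j,\nu]$ or $[j,\nu+1]$, then $\theta(s)$ is an affine function of $\gamma_s$. More precisely, with constants $c$ depending on the map,
\begin{align*}
[j,\nu]\to[j-1,\nu]&:\quad\theta(s)=c(\gamma_j-\gamma_s),\quad c\neq0,\\
[j,\nu+1]\to[j,\nu]&:\quad\theta(s)=c\gamma_s,\quad c\neq0,\\
[j,\nu+1]\to[j-1,\nu+1]&:\quad\theta(s)=c(\gamma_j-\gamma_s).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar P_s=P_s/qP_s$. All lowering maps vanish on $\bar P_{N_0}$ for degree reasons, so its type $[s,\nu]$ defines a map $\bar P_s\to\bar P_{N_0}$. By Lemma~\ref{lem:modules}(b), the cokernel has height less than $s$. The map is thus bijective on every type of $P_{N_0}$ of height at least $s$. Choose $m_{N_0}$ arbitrarily in each type, and let $m_s$ be its preimage. Then $\alpha$ is independent of $s$. The two maps named in (a) are nonzero on $P_j$, because their targets occur in degree $j+3$ and $P_j$ is generated by $[j,\nu]$.

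Lowering maps have the form stated in (b) by Lemma~\ref{lem:free}. Since $V$ acts on $\Gamma_s$ by operators that are symmetric for the $L^2$ product, a lowering map vanishes on $P_s$ if and only if the reverse raising map does.

Call an operator on multiplicity spaces a \emph{loop at $\mu$} if it is induced by a map $[\mu]\to S^2\otimes[\mu]$. By Lemma~\ref{lem:modules}(a), every loop is a linear combination of $q$ and of composites that remove a box and put it back. On $(P_s)_\mu$ a loop is a multiple of $q$, and we regard the factor as a function of $s$. Take $\mu=[j,\nu]$ and $\nu\leq s\leq j$. By \eqref{eq:types}, only a box of the first row can be removed, so these functions form a space of dimension at most two. This space contains the constants. If $A_{ab}$ are the standard generators of $\fk$, then
\[-\sum_{a<b<c}(e_aA_{bc}+e_bA_{ca}+e_cA_{ab})^2\]
is a loop. It acts on $\Gamma_s$ fiberwise, by the Casimir operator of $\so(n-1)$, whose eigenvalue is $\gamma_s$ plus a constant. Hence every loop at $[j,\nu]$ is affine in $\gamma_s$.

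The loop through $[j-1,\nu]$ vanishes for $s=j$, and the loop through $[j,\nu+1]$ vanishes for $s=\nu$, since the intermediate types are then absent. This gives the first two formulas. By Lemma~\ref{lem:modules}(a), the composite $[j,\nu]\to[j,\nu+1]\to[j-1,\nu+1]$ is a fixed multiple of the composite through $[j-1,\nu]$. This gives the third formula, and it follows that all loops at $[j,\nu+1]$ are affine in $\gamma_s$ for $N_0\leq s\leq j$. Finally, consider any lowering map with target $[j,\nu]$ or $[j,\nu+1]$. Either it vanishes, or its reverse has $\alpha\neq0$ and $\alpha\theta$ is the factor of a loop.
\end{proof}

\subsection{Currents in the Free Lie Algebra}
Write $L'=[L,L]$ and $L''=[L',L']$. Recall that $L'$ is a free Lie algebra, and that $L'/L''\simeq\bigoplus_{j\geq1}S_{(j,1)}V$ is a module generated by $L_2$, see \cite{Reu}. Let $E$ be its quotient by the trace parts, and let $\fr$ be the kernel of $L'\to E$. Then $qE=0$.

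The space $L_{j+1}$ has height $j$, with top weight space $(\ad e)^jV'$. It therefore contains a single copy $E_j$ of $[j,1]$, and
\begin{equation}\label{eq:L}
L_{j+1}=E_j\oplus\fr_{j+1},\qquad\text{where $\fr_{j+1}$ has height less than $j$.}
\end{equation}
We also write $E_j$ for its image in $E$, where $VE_j=E_{j+1}$. Our main object is the graded module
\[Q=\fr/[L',\fr].\]

A copy of $[\mu]$ in degree $d$ of a graded module $U$ is called \emph{excluded} if $\mu$ is not a type of any $P_s$ with $s\geq N_0$, or if $d<|\mu|+2-\nu$. Let $U^\flat$ be the quotient of $U$ by the submodule generated by all excluded copies.

\begin{proposition}\label{prop:currents}
If $N_0$ is sufficiently large, the following hold.
\begin{enumerate}[\rm (a)]
\item In degree $j+2>N_0$, the types of $Q/VQ$ are among $[j]$, $[j,2]$ and $[j,1,1]$. In this degree, $Q/VQ$ is the image of $[L_a,L_b]$ for any fixed $a,b\geq2$ with $a+b=j+2$.
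\item The graded module $Q^\flat$ is isomorphic to the direct sum of the $P_s$ with $s\geq N_0$ odd.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $L'$ is free, Hopf's formula identifies $L''/[L',\fr]$ with $\wedge^2E$. We get an exact sequence of graded modules
\begin{equation}\label{eq:Hopf}
0\longrightarrow\wedge^2E\longrightarrow Q\longrightarrow\fr/L''\longrightarrow0 .
\end{equation}
The last module is finitely presented, being a submodule of $L'/L''$. Take $N_0$ larger than the degrees and heights of its generators and relations. We first study $U=E\otimes E$, on which $V$ acts by the Leibniz rule.

\emph{Step 1: generators.} The module $E$ is a coherent sheaf on the null cone in $V_\C$. Its fiber at $\xi\neq0$ is a quotient of $\wedge^2V_\C$. The Jacobi identity kills $\wedge^2\xi^\perp$, and the trace relation $\sum_a[e_a,[e_a,x]]=0$ kills $\xi\wedge V_\C$. What remains is $\xi^\perp/\xi\simeq V'$, which is irreducible under $\Ort(n-2)$. As $E$ is infinite-dimensional, the fiber is nonzero and so equals $V'$.

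After a change of signs in the second factor, $U/VU$ is the finitely generated module $E\otimes_SE$. Its sheaf on the projective null quadric is homogeneous with fiber $V'\otimes V'$. By Serre's theorem, its components of large degree are the spaces of sections of the twists of this sheaf. For large $N_0$, the Borel--Weil theorem thus gives
\begin{equation}\label{eq:gen}
U/VU\simeq[j]\oplus[j,2]\oplus[j,1,1]\qquad\text{in degree }j+2>N_0,
\end{equation}
where the last two terms vanish for $n=3$. Moving elements of $V$ across the tensor sign shows that each single $E_a\otimes E_b$ with $a+b=j$ maps onto \eqref{eq:gen}. Together with \eqref{eq:Hopf}, this proves (a).

Moving powers of $e$ in the same way shows that the flip of $U$ acts on the top weight space $V'\otimes V'$ of \eqref{eq:gen} as $(-1)^j$ times the flip of $V'\otimes V'$. In particular, it acts on $[j,\nu]$ by $(-1)^j$.

The generators of $U$ in degree $j+2<N_0+2$ have height less than $N_0$ and are excluded. So are the types in \eqref{eq:gen} other than $[j,\nu]$. Hence $U^\flat$ is generated by one copy of $[s,\nu]$ in each degree $s+2$ with $s\geq N_0$.

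\emph{Step 2: the generators can be chosen divergence-free.} Let $y_a=e_a\otimes1-1\otimes e_a$ act on $U$. Then $\sum_ae_ay_a=q\otimes1-1\otimes q=0$. Fix $s\geq N_0$ and a copy $W$ of $[s-1,\nu]$ in degree $s+1$ that survives in $U/VU$. Define $y:V\otimes W\to U$ by $y(e_a\otimes z)=y_az$, and let $\Pi$ be the projection of $V\otimes W$ onto $[s,\nu]$.

The images of the $y_a$ span degree $s+2$ of $U/VU$. Comparing types in \eqref{eq:gen}, we see that the image $W_s$ of $y\Pi$ survives in $U/VU$, while $y(1-\Pi)$ takes values in $VU$. Therefore
\[\sum_ae_a\,y\Pi(e_a\otimes z)\in S^2U,\qquad z\in W.\]
Up to a nonzero factor, the left side is the result of applying the lowering map $[s,\nu]\to[s-1,\nu]$ to $W_s$. This result thus lies in the submodule generated in degrees below $s+2$.

Suppose inductively that the generators with index $i<s$ have been corrected so as to define maps $P_i\to U^\flat$. Lowering $W_s$ then gives the image of an element $\sum_{i<s}c_iqm_i$ of type $[s-1,\nu]$. By Lemma~\ref{lem:edges}(b), this element is obtained by lowering some $\sum_{i<s}c_i'm_i$ of type $[s,\nu]$. Subtract the image of the latter from $W_s$. The corrected generator is killed by all lowering maps, since $[s,1]$ is excluded when $\nu=2$. We obtain a graded surjection
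\begin{equation}\label{eq:surj}
\bigoplus_{s\geq N_0}P_s\longrightarrow U^\flat .
\end{equation}

\emph{Step 3: there are no further relations.} We claim that each $\Gamma_s$ with $s\geq N_0$ is a quotient of $U^\flat$. The pairs of null vectors whose sum is a given unit vector form a smooth affine quadric $\Ort(n-1,\C)/\Ort(n-2,\C)$. The fiber of $U/(q-1)U$ is therefore induced from the $\Ort(n-2)$-representation $V'\otimes V'$. It contains $[s,\nu]_{n-1}$ by (R3) and Frobenius reciprocity, so there is a surjection $U\to\Gamma_s$.

We must check that it kills the types $\mu$ of $\Gamma_s$ in degrees $d<|\mu|+2-\nu$. For $n\geq5$ there are none, because $|\mu|\leq d$. For $n=3$ there are none either, because $|\mu|\leq\mu_1+1\leq d-1$ and $|\mu|\equiv d$ modulo $2$.

For $n=4$ we choose the surjection more carefully. Under $\SO(4)$, the module $E$ splits as $E^+\oplus E^-$, where $E_j^\pm$ has highest weight $(j,\pm1)$ for a maximal torus. Then $(E^+\otimes E^-)\oplus(E^-\otimes E^+)$ is a $K$-invariant direct summand of $U$. Its torus weights in degree $d$ satisfy $|\mu_1\pm\mu_2|\leq d-2$, so it contains none of the copies in question. Its fiber is induced from a two-dimensional subrepresentation of $V'\otimes V'$. This contains $[0]_2$ or $[2]_2$, and both occur in $[s]_3$. We may thus take a surjection factoring through this summand, which proves the claim.

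Since the $\Gamma_s$ are simple and pairwise non-isomorphic, \eqref{eq:surj} is bijective modulo $q-1$. Its kernel is therefore a graded submodule of $(q-1)\bigoplus P_s$, which contains no nonzero homogeneous element by Lemma~\ref{lem:free}. So \eqref{eq:surj} is an isomorphism.

\emph{Step 4: passage to $Q$.} By Lemma~\ref{lem:free}, there are no nonzero graded maps between different $P_s$. The flip thus preserves each $P_s$, and it acts there by $(-1)^s$ by Step~1. Hence $(\wedge^2E)^\flat$ is the sum of the $P_s$ with $s$ odd.

The generators of $\fr/L''$ lift to excluded copies in $Q$, so $(\wedge^2E)^\flat\to Q^\flat$ is onto. The projection $\wedge^2E\to(\wedge^2E)^\flat$ extends to $Q$ by sending these lifts to zero. Indeed, the relations that must be respected have height less than $N_0$, and the target has no such types. This extension induces a left inverse $Q^\flat\to(\wedge^2E)^\flat$, and (b) follows.
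\end{proof}

\section{Submodules with prescribed deformations}\label{sec:design}

Fix $F:\R^k\to\R^l$ as in Theorem~\ref{th:main}. Fix also an integer $p\geq0$, which will be chosen in Lemma~\ref{lem:nilpotent}.

\begin{proposition}\label{prop:design}
There are a finite set $\Sigma$ of odd integers $s\geq N_0$, an integer $N_1$, and submodules $J(a)$, $a\in F^{-1}(0)$, of $P=\bigoplus_{s\in\Sigma}P_s$ with the following properties.
\begin{enumerate}[\rm (a)]
\item The submodule $J=J(0)$ is graded and contains $qP$. The map $a\mapsto J(a)$ is a bijection onto the set of submodules $J'\subseteq P$ with $\gr J'=J$.
\item As a representation, $P/J$ is the sum of $p$ types $[s,\nu]$ with $s$ odd and of further types $[j,\tau]$ with $|\tau|\leq4$, whose number is bounded in terms of $k$ and $l$. All of these have height between $N_0$ and $N_1-1$, and $N_1-N_0$ depends only on $k$, $l$ and $p$.
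\end{enumerate}
\end{proposition}

The rest of this section is devoted to the proof.

\subsection{The Construction}
Let $A$ be the vector space with basis $m_s$, $s\in\Sigma$, and define $Dm_s=\gamma_sm_s$. We say that $x=m_s$ is \emph{born} at time $\mathsf b(x)=s$, and we also assign to it a time of \emph{death} $\mathsf d(x)$. The following list defines $\Sigma$, names the basis vectors and fixes these times. Its events take place at the consecutive odd times $N_0,N_0+2,\dots,N_1$, and vectors are born one at a time.
\begin{enumerate}[(1)]
\item The vectors $z_1,\dots,z_p$ are born. We put $\mathsf d(z_i)=\mathsf b(z_i)+1$.
\item For $\beta=1,\dots,2k$ in turn, the vectors $b_{\beta1},\dots,b_{\beta k},y_\beta,y_\beta'$ are born.
\item The vectors $r_1,\dots,r_l,t_1',\dots,t_k',t_1,\dots,t_k$ are born.
\item Nothing happens; call this time $j_1$.
\item The vector $v$ is born, and at the same time $j_2$ all $r_i$ die. Then $v'$ is born.
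\item Nothing happens; call this time $j_3$.
\item All $t_i$ die together, then $v$ and $v'$ together, and then all $t_i'$ together.
\item For $\beta=2k,\dots,1$ in turn, all $b_{\beta i}$ die together, and then $y_\beta$ and $y_\beta'$ together.
\end{enumerate}
Let $A_j$ be spanned by the vectors with $\mathsf b(x)\leq j$, and $Z_j$ by those with $\mathsf d(x)\leq j$. For a type $\mu$ of $P_{N_0}$ of height $j$, Lemma~\ref{lem:edges} identifies $P_\mu$ with $A_j[q]$.

Identify $\R^l$ with the span $R$ of the $r_i$, and choose linear maps $\ell_i:\R^k\to R$ with
\begin{equation}\label{eq:F}
F(a)=\sum_{i=1}^k\bigl(\gamma_{j_2}-\gamma_{\mathsf b(t_i)}\bigr)a_i\,\ell_i(a).
\end{equation}
Put $b_\beta(a)=\sum_ia_ib_{\beta i}$ and $t(a)=\sum_ia_it_i$. If $x$ is one of $y_\beta,t_i,v$, define
\[\hat x=\frac{\gamma_{\mathsf b(x')}\,x-\gamma_{\mathsf b(x)}\,x'}{\gamma_{\mathsf b(x')}-\gamma_{\mathsf b(x)}}.\]
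Its coefficients add up to one, and $D\hat x$ is a nonzero multiple of $x-x'$. For $1\leq i\leq k$, set
\begin{align*}
W_i&=\{\ell_i(a)+b_i(a)+b_{k+i}(a):a\in\R^k\},&w_i&=\hat t_i+\hat y_i+\hat y_{k+i},\\
W_0&=\{t(a)+b_1(a)+\dots+b_k(a):a\in\R^k\},&w_0&=\hat v+\hat y_1+\dots+\hat y_k .
\end{align*}
We need two more increasing families of subspaces of $A_j$.
\begin{itemize}
\item $Y_j$ is spanned by $Z_j$ and the $z_i$ in $A_j$, together with $W_1,\dots,W_k$ if $j\geq j_1$, with $w_1,\dots,w_k$ if $j>j_1$, with $W_0$ if $j\geq j_3$, and with $w_0$ if $j>j_3$.
\item $T_j$ is spanned by $Z_j$ and all $z_i$, $b_{\beta i}$, $r_i$ in $A_j$, together with all $t_i$ if $j\geq j_2$.
\end{itemize}
For a type $\mu$ of $P_{N_0}$ of height $j$, put
\[B_\mu=\begin{cases}
Z_j,&\mu=[j,\nu],\\
Y_j,&\mu=[j,\nu+1],\\
T_j,&\mu=[j,2,1],\\
Y_j+T_j,&\mu=[j,\nu+2]\text{ or }[j,3,1],\\
A_j,&\text{otherwise}.
\end{cases}\]
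The types with three rows occur only for $n\geq5$, and for $n=3$ only the first two cases occur.

For $a\in F^{-1}(0)$, define an endomorphism $X=X(a)$ of $A$ by
\begin{equation}\label{eq:X}
Xy_\beta=Xy_\beta'=b_\beta(a),\qquad Xt_i=Xt_i'=\ell_i(a),\qquad Xv=Xv'=t(a),
\end{equation}
and by $X=0$ on the other basis vectors. Finally, put
\begin{equation}\label{eq:J}
J(a)_\mu=\Bigl\{\sum_i q^ix_i\in A_j[q]:\sum_i X^ix_i\in B_\mu\Bigr\},
\end{equation}
and put $J(a)_\mu=P_\mu$ if $\mu$ is not a type of $P_{N_0}$. Then $\gr J(a)=J(0)\supseteq qP$. Since $P_\mu/J(0)_\mu=A_j/B_\mu$, Proposition~\ref{prop:design}(b) holds by construction.

\begin{lemma}\label{lem:exist}
For every $a\in F^{-1}(0)$, the subrepresentation $J(a)$ is a submodule.
\end{lemma}

\begin{proof}
For every diagonal endomorphism $\Theta$ of $A$, the list of events gives
\begin{equation}\label{eq:inc1}
X\Theta A_j\subseteq T_j,\qquad X\Theta T_j\subseteq Z_j,\qquad X\Theta Z_j\subseteq Z_{j-1}.
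\end{equation}
Moreover, $X\Theta$ kills the $z_i$ and $W_1,\dots,W_k$, and it maps $W_0$ into $R\subseteq Z_{j_3-1}$. Since $Xw_i\in W_i$ and $XDw_i=0$ for $0\leq i\leq k$, we obtain
\begin{equation}\label{eq:inc2}
XDY_j\subseteq Z_{j-1},\qquad XY_j\subseteq Y_{j-1}.
\end{equation}
In particular $XB_\mu\subseteq B_\mu$, so $J(a)_\mu$ is the $\R[q]$-module generated by $B_\mu$ and $(q-X)A_j$. The spaces $B_\mu$ increase with $\mu$, so $J(a)$ is stable under the raising maps.

A lowering map $\mu\to\mu'$, between heights $j$ and $j'$, has the form $q\Theta$ with $\Theta$ diagonal. If $\mu'$ is neither $[j',\nu]$ nor $[j',\nu+1]$, then $J(a)_{\mu'}\supseteq qP_{\mu'}$ by \eqref{eq:inc1}, and there is nothing to prove. Otherwise we need
\[X\Theta B_\mu\subseteq B_{\mu'},\qquad X(X\Theta-\Theta X)A_j\subseteq B_{\mu'}.\]
The first inclusion follows from \eqref{eq:inc1}, \eqref{eq:inc2} and Lemma~\ref{lem:edges}(b).

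The operator in the second inclusion takes values in $R$ and kills all basis vectors except $v$ and $v'$. We have $R\subseteq B_{\mu'}$ if $j'\geq j_2$, and $v,v'\notin A_j$ if $j<j_2$. This leaves the vector $v$ in the case $j=j_2$, $j'=j_2-1$. Then $\Theta$ is a multiple of $\gamma_{j_2}-D$, and by \eqref{eq:F} the image of $v$ is a multiple of $F(a)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:design}}
Let $J'$ be a submodule with $\gr J'=J$. Then $J'_\mu\cap A_j=B_\mu$ and $J'_\mu+A_j=P_\mu$. For each basis vector $x=m_s$ there is hence a unique combination $Xx$ of basis vectors in $A_s\setminus Z_s$ such that $qx-Xx\in J'_{[s,\nu]}$. By Lemma~\ref{lem:edges}(a),
\[(q-X)A_j\subseteq J'_\mu\qquad\text{for }\mu=[j,\nu]\text{ and }\mu=[j,\nu+1].\]
The endomorphism $X$ determines $J'$. Indeed, $J$ is generated by the elements $qm_s$ of type $[s,\nu]$ and by its intersections with the lowest degree of each $P_\mu$, and these intersections lie in $J'$. For $J'=J(a)$ we recover $X(a)$, and hence $a$. It remains to show that $X$ always has the form \eqref{eq:X} with $F(a)=0$.

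Let $x$ be a basis vector and put $j=\mathsf d(x)$. Lowering $x\in J'_{[j,\nu]}$ gives $qx\in J'_{[j-1,\nu]}$, so $Xx\in Z_{j-1}$. Every basis vector $x_0$ that appears in $Xx$ therefore satisfies
\[\mathsf b(x_0)\leq\mathsf b(x)<\mathsf d(x_0)<\mathsf d(x).\]
By the list of events, this means that
\[Xy_\beta,Xy_\beta'\in b_\beta(\R^k),\qquad Xt_i,Xt_i'\in R,\qquad Xv,Xv'\in t(\R^k),\]
and that $X$ kills all other basis vectors.

If $w_i\in Y_j\subseteq J'_{[j,\nu+1]}$, then lowering to $[j,\nu]$ and multiplying by $q$ give, respectively,
\begin{equation}\label{eq:link}
XDw_i\in Z_j,\qquad Xw_i\in Y_j .
\end{equation}
Take first $i\geq1$ and $j=j_1+1$, when $Z_j$ is the span of $z_1,\dots,z_p$. The three terms of $XDw_i$ lie in $R$, $b_i(\R^k)$ and $b_{k+i}(\R^k)$, so each of them vanishes. Thus $Xt_i=Xt_i'$ and $Xy_\beta=Xy_\beta'$ for all $i$ and $\beta$. Next,
\[Y_j\cap\bigl(R+b_i(\R^k)+b_{k+i}(\R^k)\bigr)=W_i,\]
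as one sees from the coefficients of the vectors $t'_m$ and $b_{\beta m}$. So there is $a^{(i)}\in\R^k$ with
\[Xt_i=\ell_i(a^{(i)}),\qquad Xy_i=b_i(a^{(i)}),\qquad Xy_{k+i}=b_{k+i}(a^{(i)}).\]

Now take $i=0$ and $j=j_3+1$ in \eqref{eq:link}. The first condition gives $Xv=Xv'=t(a)$ for some $a\in\R^k$. The second says that $t(a)+\sum_{i=1}^kb_i(a^{(i)})\in Y_j$. When this vector is expressed in the spanning set of $Y_j$, the coefficients of $v$ and of the $t_m'$ show that no $w_i$ is used. The coefficients of the $b_{\beta m}$ with $\beta>k$ then show that $W_1,\dots,W_k$ are not used. The vector thus lies in $W_0$, so $a^{(i)}=a$ for all $i$. This proves \eqref{eq:X}.

Finally, lowering $qv-t(a)\in J'_{[j_2,\nu]}$ gives $q(\gamma_{j_2}-D)t(a)\in J'_{[j_2-1,\nu]}$. By \eqref{eq:F}, this means that $F(a)\in R\cap Z_{j_2-1}=0$.\qed

\section{Model spaces with nilpotentization $\sN_F$}\label{sec:proof}

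Let $\pi:\fr\to Q^\flat\to P$ be the graded surjection given by Proposition~\ref{prop:currents}(b). For $a\in F^{-1}(0)$, put
\[I(a)=\pi^{-1}(J(a))\oplus\bigoplus_{j>N_1}E_j\subseteq L'.\]
This is an ideal of $\fG$. Indeed, for $j>N_1$ the $\fr$-component of $[V,E_j]$ consists of types of height at least $N_1$, and these do not occur in $P/J(a)$. The ideal has finite codimension, and $\gr I(a)=I(0)$. We let $\sN_F(a)$ be the corresponding model space.

\begin{theorem}\label{th:all}
If $p$ is large, and $N_0$ is sufficiently large depending on $p$, then every ideal $I\subseteq\fG$ with $\gr I=I(0)$ equals $I(a)$ for a unique $a\in F^{-1}(0)$.
\end{theorem}

Fix such an ideal $I$. Let $\fp$ and $\fu$ be the images of $V$ and $L$ in $\fg=\fG/I$. As a representation,
\begin{equation}\label{eq:g}
\fg\simeq\fk\oplus V\oplus\bigoplus_{j=1}^{N_1}[j,1]\oplus P/J .
\end{equation}
The next two lemmas use nothing about $I$ beyond \eqref{eq:g}.

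\subsection{Consequences of the Isotropy Representation}

\begin{lemma}\label{lem:nilpotent}
For suitable $p$ and all large $N_0$, the Lie algebra $\fu$ is nilpotent and $I\subseteq L$.
\end{lemma}

\begin{proof}
Suppose that $\fg$ is semisimple. The element $-1\in K$ acts on $\fg_\C$ as the Cartan involution of some real form. The Iwasawa decomposition of that real form gives the first of the inequalities
\[\dim\fg^--\dim\fg^+\leq\rank\fg_\C\leq\dim\ker(\ad h).\]
Let $N_0\to\infty$ with $p$ fixed. The types $[j,1]$ in \eqref{eq:g} contribute to the left side with alternating signs, so their total contribution is $O(N_0^{n-2})$. The $p$ distinguished types of $P/J$ lie in $\fg^-$. By Proposition~\ref{prop:design}(b) and the estimates in Section~\ref{sec:prelim}, there are constants $c,C>0$ independent of $p$ such that
\begin{align*}
\dim\fg^--\dim\fg^+&\geq(cp-C+o(1))N_0^{n-2},\\
\dim\ker(\ad h)&\leq(C+o(1))N_0^{n-2}.
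\end{align*}
We choose $p>2C/c$. Then $\fg$ is not semisimple when $N_0$ is large.

A compact group of automorphisms preserves some Levi subalgebra \cite{Mos}. As $V$ occurs only once in \eqref{eq:g}, the subspace $\fp$ lies either in a $K$-invariant Levi subalgebra or in the radical. In the first case, $\fu$ is an ideal of that Levi subalgebra and $\fg/\fu$ is a quotient of $\fk$, so $\fg$ would be semisimple. Hence $\fp=[\fk,\fp]$ lies in the nilpotent ideal $[\fg,\operatorname{rad}\fg]$, and so does $\fu$. Since $\fk$ is semisimple, $\fk\cap\fu=0$, which means that $I\subseteq L$.
\end{proof}

\begin{lemma}\label{lem:neck}
For large $N_0$, the ideal $I$ contains $[L',\fr]$ and all $\fr_d$ with $d\leq N_0$.
\end{lemma}

\begin{proof}
Let $\fu^d$ be the image of $L_{\geq d}$. We claim that
\[\fu^d\simeq\bigoplus_{j=d-1}^{N_1}[j,1]\oplus P/J,\qquad2\leq d\leq N_0 .\]
This holds for $d=2$, because $\fu/\fu^2\simeq V$ by nilpotency. If it holds for $d$, then every type of $\fu^d$ has height at least $d-1$, so $\fr_d\subseteq I$ by \eqref{eq:L}. Thus $\fu^d/\fu^{d+1}$ is a quotient of $E_{d-1}$, and it is nonzero by nilpotency. This proves the claim by induction, and with it the inclusions $\fr_d\subseteq I$.

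The step of $\fu$ is at most the number of its irreducible summands. This number is at most $N_0+C'$, with $C'$ independent of $N_0$. Assume that $N_0\geq3C'$. By Proposition~\ref{prop:currents}(a), the image of $\fr$ in $\fu$ is generated as an ideal by the images of the spaces $[L_a,L_b]$ with $a+b>N_0$ and $a\leq b\leq a+1$. The centralizer of $\fu^2$ is an ideal, so it suffices to prove that
\[[L_c,[L_a,L_b]]\subseteq I\qquad\text{for all }c\geq2.\]
This is clear if $a+b+c>N_0+C'$. Otherwise $c<C'$ and $2b\leq N_0+C'$, so that $b+c\leq N_0$. Then $[L_c,L_a]$ and $[L_c,L_b]$ lie in $\fr_{\leq N_0}\subseteq I$, and the Jacobi identity finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:all}}
By Lemma~\ref{lem:neck} and Proposition~\ref{prop:currents}(a), the image $\bar\fr$ of $\fr$ in $\fu$ is a module generated by types $[j,\tau]$, where $\tau$ is empty, $(2)$ or $(1,1)$. The only type of height at least $N_1$ in \eqref{eq:g} is $[N_1,1]$. Hence these generators have $j<N_1$, and none of the types $[N_1,\tau]$ occurs. By Lemma~\ref{lem:modules}(b), $\bar\fr$ has height less than $N_1$.

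It follows that $\fu/\bar\fr$ contains $[N_1,1]$. It is a quotient of $L/\fr=V\oplus E$, which is multiplicity-free and satisfies $[V,E_j]=E_{j+1}$. On the other hand, $E_j\subseteq I$ for $j>N_1$ by \eqref{eq:g}. Therefore
\[I=(I\cap\fr)\oplus\bigoplus_{j>N_1}E_j,\qquad\gr(I\cap\fr)=\pi^{-1}(J).\]

The filtered module $\bar\fr$ thus has associated graded module $P/J$, in which a type $\mu$ can occur only in degree $|\mu|+2-\nu$. A homogeneous copy of $[\mu]$ in $\pi^{-1}(J)$ is congruent modulo $I$ to elements of lower degree. It therefore lies in $I$, unless $\mu$ occurs in a lower degree of $P/J$. This applies to lifts of the excluded copies in $Q$, and to lifts of the generators of the $P_s$ with $s\notin\Sigma$. Together with $[L',\fr]$, these generate $\ker\pi$.

We conclude that $I\cap\fr=\pi^{-1}(J')$ for a submodule $J'\subseteq P$ with $\gr J'=J$. By Proposition~\ref{prop:design}(a), $J'=J(a)$ for a unique $a\in F^{-1}(0)$.\qed

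\subsection{Proof of Theorem~\ref{th:main}}
Part (a) follows from Theorem~\ref{th:all} and Proposition~\ref{prop:ideals}. By \eqref{eq:J}, the projection $\fG\to\mathfrak c$ along $I(a)$ is polynomial in $a$ in each degree. Conversely, $a$ is a linear function of this projection, because $qv\equiv t(a)$ modulo $J(a)$ in the type $[j_2,\nu]$. By Section~\ref{sec:moduli}, the bijection $F^{-1}(0)\to\cM(\sN_F)$ is therefore polynomial in both directions.

Since $q$ has degree two and $X(a)$ is linear in $a$, we have $\delta_\lambda I(a)=I(a/\lambda^2)$. Taking $\lambda>0$ and $\lambda=\sqrt{-1}$ completes the proof of (b). Finally, the isometry algebra is $\fk\ltimes\fu$, so $\sN_F(a)$ is the simply connected group of the nilpotent Lie algebra $\fu$. This proves (c).\qed

\section{Compact model spaces}\label{sec:compact}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
The Lie algebra $\fG$ is perfect, so a compact quotient of it is semisimple. A compact model space has a compact isometry group, and a connected group with compact semisimple Lie algebra is compact. This proves the first statement.

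Fix $\fg$ with its action of $K$. Let $Z$ be the centralizer of $K$ in $\Aut(\fg)$, which is a compact group with Lie algebra $\fg^K$. Each $\phi\in U:=\Hom_K(V,\fg)$ extends the inclusion of $\fk$ to a homomorphism $\fG\to\fg$. Let $U^\circ$ be the Zariski open set where this homomorphism is onto. It does not contain $0$, since $-1\in K$ acts trivially on $\fk$ but not on $\fg$. By Proposition~\ref{prop:ideals}, the model spaces in question are in bijection with $U^\circ/Z$. As $Z$ acts freely on $U^\circ$, this quotient is either empty or a manifold of dimension $\chi(\fg)$. This proves (b).

Assume the inequalities in (a). Choose $\phi$ such that the image $\fh$ of its homomorphism has maximal dimension. For $\psi\in U$, let $\Phi_t$ be the homomorphism of $\phi+t\psi$. By maximality, $\dot\Phi_0$ maps $\ker\Phi_0$ into $\fh$. It thus induces an equivariant cocycle $\fh\to\fg/\fh$ sending $\phi(x)$ to the class of $\psi(x)$. Since $\fh$ is semisimple, Whitehead's lemma and averaging show that this cocycle is the coboundary of an element of $(\fg/\fh)^K$. Hence bracketing with $\phi$ maps $(\fg/\fh)^K$ onto $\Hom_K(V,\fg/\fh)$. This gives $\chi(\fg)\leq\chi(\fh)$, so $\fh=\fg$.

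Conversely, assume that $U^\circ\neq\emptyset$. Then $U^\circ/Z$ is open and dense in the semialgebraic set $U/Z$, so its complement has dimension less than $\chi(\fg)$. If $\fh\supseteq\fk$ is a proper invariant subalgebra, this complement contains the image of $U_\fh=\Hom_K(V,\fh)$. For $\phi\in U_\fh$, the decomposition $\fg=\fh\oplus\fh^\perp$ gives
\[[\fg^K,\phi]\cap U_\fh=[\fh^K,\phi].\]
Each $Z$-orbit therefore meets $U_\fh$ in a set of dimension at most $\dim\fh^K$. So the image of $U_\fh$ has dimension at least $\chi(\fh)$, and $\chi(\fh)<\chi(\fg)$.
\end{proof}

The last step is Richardson's tangent space argument \cite{Ric}, and the criterion is analogous to that of Crawley-Boevey for simple representations of preprojective algebras \cite{CB}. We have $\chi=1$ for the round spheres. For the compact examples in \cite{BeGr}, we have $\chi(\mathfrak g_2^c)=1$ and $\chi(\so(4)\oplus\so(4))=2$, in agreement with the number of parameters found there.

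\begin{remark}
The step of $\sN_F$ is large, and we have made no attempt to minimize it. Two questions are left open. First, the construction needs the types $[j,1]$ with $j\geq2$, which do not exist for $n=2$, and we do not know whether Theorem~\ref{th:main} holds in rank two. Second, all our parameters scale like $\lambda^{-2}$, whereas one of the parameters in \cite{Gro,BeGr} scales like $\lambda^{-4}$. We do not know whether every real algebraic cone with positive even weights occurs as some $\cM(\sN)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS} D.~Alekseevsky, A.~Medvedev, and J.~Slov\'ak. Constant curvature models in sub-Riemannian geometry. arXiv:1712.10278.

\bibitem{BeGr} E.~Berge and E.~Grong. On $\mathrm G_2$ and sub-Riemannian model spaces of step and rank three. arXiv:1901.06665.

\bibitem{CaLD} L.~Capogna and E.~Le~Donne. Smoothness of subRiemannian isometries. \emph{Amer. J. Math.}, 138:1439--1454, 2016.

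\bibitem{Cha} A.~Chakrabarti. Class of representations of the $IU(n)$ and $IO(n)$ algebras and respective deformations to $U(n,1)$, $O(n,1)$. \emph{J. Math. Phys.}, 9, 1968.

\bibitem{CB} W.~Crawley-Boevey. Geometry of the moment map for representations of quivers. \emph{Compositio Math.}, 126:257--293, 2001.

\bibitem{FlFr} M.~Flato and C.~Fronsdal. One massless particle equals two Dirac singletons. \emph{Lett. Math. Phys.}, 2:421--426, 1978.

\bibitem{GoWa} R.~Goodman and N.~R. Wallach. \emph{Symmetry, Representations, and Invariants}. Springer, 2009.

\bibitem{Gro} E.~Grong. Model spaces in sub-Riemannian geometry. arXiv:1610.07359.

\bibitem{Jel} J.~Jelisiejew. Pathologies on the Hilbert scheme of points. \emph{Invent. Math.}, 220:581--610, 2020.

\bibitem{Mos} G.~D. Mostow. Fully reducible subgroups of algebraic groups. \emph{Amer. J. Math.}, 78:200--221, 1956.

\bibitem{Rei} M.~Reineke. Every projective variety is a quiver Grassmannian. arXiv:1204.5730.

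\bibitem{Reu} C.~Reutenauer. \emph{Free Lie Algebras}. Oxford University Press, 1993.

\bibitem{Ric} R.~W. Richardson. Conjugacy classes in Lie algebras and algebraic groups. \emph{Ann. of Math.}, 86:1--15, 1967.

\bibitem{Rin} C.~M. Ringel. Quiver Grassmannians for wild acyclic quivers. \emph{Proc. Amer. Math. Soc.}, 146:1873--1877, 2018.

\bibitem{Tog} A.~Tognoli. Su una congettura di Nash. \emph{Ann. Scuola Norm. Sup. Pisa}, 27:167--185, 1973.

\bibitem{Vak} R.~Vakil. Murphy's law in algebraic geometry: badly-behaved deformation spaces. \emph{Invent. Math.}, 164:569--590, 2006.

\bibitem{Vas} M.~A. Vasiliev. Higher spin superalgebras in any dimension and their representations. \emph{J. High Energy Phys.}, 12:046, 2004.

\bibitem{Wey} H.~Weyl. \emph{The Classical Groups}. Princeton University Press, 1939.

\end{thebibliography}

\end{document}
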